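\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\Qb{\overline{\Q}}
\def\e{\mathbf{e}}
\def\va{\mathbf{a}}
\def\vX{\mathbf{X}}
\def\vg{\boldsymbol{\gamma}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nm}{N}

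\begin{document}

\title[Perfect powers in linear recurrence sequences]
{Perfect powers and Hilbert irreducibility along linear recurrence sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a linear recurrence sequence of algebraic numbers which is not
the $k$th power of another such sequence on any arithmetic progression. We
show that, among any $N$ consecutive terms of $u$, the number of $k$th
powers in a given number field is $O(N^{15/16})$ if $u$ is simple, and
$O(N^{31/32})$ in general. No dominant root is required. The same bounds
hold for the exceptional set in Hilbert's irreducibility theorem for
polynomials whose coefficients are linear recurrence sequences, uniformly
over number fields of bounded degree. Our method is a sieve which uses only
a very short initial segment of each period of the sequence modulo a prime.
It is combined with the irreducibility theorem of U.~Zannier (2010) and
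with the zero-free half-plane for Dedekind zeta functions given in a recent
preprint of B.~Liu (2026), which extends work of OpenAI (2026).
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Equations with recurrent coefficients}

By a \emph{linear recurrence sequence} we mean a sequence
$$
u(n)=A_1(n)\lambda_1^n+\ldots+A_h(n)\lambda_h^n,\qquad n\in\Z,
$$
with $A_i\in\Qb[T]$ and distinct \emph{characteristic roots}
$\lambda_i\in\Qb^*$. It is \emph{simple} if all $A_i$ are constant.

Pisot conjectured that if every term of $u$ is a $k$th power in a fixed
number field, then $u$ is the $k$th power of a linear recurrence sequence.
This was proved by Zannier~\cite{Z00}. Much more is expected: only finitely
many terms should be $k$th powers, unless such an identity holds on some
arithmetic progression. The same question arises for the roots and the
factors of a polynomial
\begin{equation}\label{eq:f}
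f(n,Y)=Y^D+u_1(n)Y^{D-1}+\ldots+u_D(n)
\end{equation}
with linear recurrence sequences $u_1,\ldots,u_D$ as coefficients,
see~\cite{FZ,Z10}.

The finiteness results of Corvaja and Zannier~\cite{CZ98,CZ02} need a
\emph{dominant root}, that is, a characteristic root which is strictly
larger than the others for some absolute value. This fails already for
\begin{equation}\label{eq:example}
u(n+4)+u(n+1)+u(n)=0,
\end{equation}
whose characteristic roots are units forming two complex conjugate pairs.
Without such a condition, the strongest general results that we have found
in the literature are those of~\cite{FZ,Z10}. They show that every
progression contains a subprogression free of exceptional indices, which
does not even give density zero.

Here we obtain a power saving for all polynomials~\eqref{eq:f}. We do not
prove the conjectured finiteness.

A direct use of the square sieve would require bounds for multiplicative
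character sums with $u(n)$ over a period modulo a prime $p$. In general no
such bounds are available, since the Weil bound becomes trivial when there
are several multiplicatively independent characteristic roots. We never
estimate these sums. Instead we look only at the first $H$ indices of each
period, where $H$ is a small power of $p$. The corresponding terms are small
enough for the Chebotarev theorem to apply as $p$ varies. Each prime then
excludes about $H$ residue classes, and we show that this tiny proportion
is enough to save a factor of nearly $H$.

\subsection{Our results}

Throughout, $\vartheta\in[1/2,1)$ is a number such that
\begin{equation}\label{eq:QRH}
\zeta_L(s)\ne0\quad\text{for $\operatorname{Re}s>\vartheta$ and every
number field $L$,}
\end{equation}
where $\zeta_L$ is the Dedekind zeta function. By the main theorem of
Liu~\cite{Liu}, the choice
\begin{equation}\label{eq:theta}
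\vartheta=0.8749<7/8
\end{equation}
is admissible. That work extends the zero-free half-plane of
OpenAI~\cite{OAI} from $\Q(\sqrt{-3})$ to all number fields, following a
strategy which Liu credits to Cureton and Thorner, who obtained
$\vartheta=31/32$. These are recent preprints. We use them only
through~\eqref{eq:QRH}, and any $\vartheta<1$ gives a power saving.

We put $\nu=0$ if the sequences under consideration are simple and $\nu=1$
otherwise, and we define
\begin{equation}\label{eq:kappa}
\kappa=1-\frac{1-\vartheta}{2+2\nu}.
\end{equation}
With~\eqref{eq:theta} we have
$$
\kappa<15/16\quad\text{if }\nu=0\qquad\text{and}\qquad
\kappa<31/32\quad\text{if }\nu=1.
$$
The Extended Riemann Hypothesis gives $\kappa=3/4$ and $\kappa=7/8$,
respectively.

We say that $f$ has a \emph{recurrent root} if there are integers $a\ge1$
and $b$ and a linear recurrence sequence $v$ such that
$f(an+b,v(n))=0$ for all $n$.

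\begin{theorem}\label{thm:root}
Assume that the polynomial $f$ in~\eqref{eq:f} has no recurrent root, and
fix $d_0\ge1$ and $\eps>0$. Then, uniformly over integers $M$ and $N\ge1$
and number fields $E\subset\Qb$ of degree at most $d_0$, we have
$$
\#\{M<n\le M+N:\ f(n,Y)\text{ has a root in }E\}\ll N^{\kappa+\eps}.
$$
The implied constant depends only on $f$, $d_0$, $\vartheta$ and $\eps$.
\end{theorem}

We call $f$ \emph{strongly irreducible} if there are no integers $a\ge1$
and $b$ for which $f(an+b,Y)$ is a product of two monic polynomials of
positive degree whose coefficients are linear recurrence sequences.

\begin{theorem}\label{thm:HIT}
Assume that $f$ is strongly irreducible, and fix $d_0\ge1$ and $\eps>0$.
Then, uniformly over integers $M$ and $N\ge1$ and number fields $E$ of
degree at most $d_0$ which contain all the values $u_j(n)$, we have
$$
\#\{M<n\le M+N:\ f(n,Y)\text{ is reducible over }E\}\ll N^{\kappa+\eps}.
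$$
\end{theorem}

For perfect powers we obtain a description which needs no assumption on
the sequence.

\begin{theorem}\label{thm:power}
Let $u$ be a linear recurrence sequence with values in a number field $E$,
and fix $k\ge2$ and $\eps>0$. The set of $n\in\Z$ for which $u(n)$ is a
$k$th power in $E$ is the union of
\begin{itemize}
\item finitely many residue classes, on each of which $u$ is the $k$th power
of a linear recurrence sequence, and
\item a set with $O(N^{\kappa+\eps})$ elements in any interval of length
$N\ge1$.
\end{itemize}
\end{theorem}

For instance, any $N$ consecutive terms of a nonzero integer solution
of~\eqref{eq:example} include only $O(N^{15/16})$ squares, see
Example~\ref{ex:quartic}. The uniformity in $E$ in Theorem~\ref{thm:root}
immediately gives the following.

\begin{cor}\label{cor:fields}
Let $u$ be a linear recurrence sequence of rational numbers which is not the
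square of a linear recurrence sequence on any arithmetic progression. Then,
for any fixed $\eps>0$, there are $\gg N^{1-\kappa-\eps}$ distinct fields
among $\Q(\sqrt{u(n)})$, $M<n\le M+N$.
\end{cor}

\subsection{Related results}

Perfect powers in binary recurrences have been treated by Baker's method,
see~\cite{Pet,ShSt}. For specialisations at the powers of a single number we
refer to D\`ebes~\cite{Deb}. Ferretti and Zannier~\cite{FZ} extended Pisot's
conjecture to the equation $f(n,Y)=0$, and Zannier~\cite{Z10} proved the
irreducibility theorem which we recall in Lemma~\ref{lem:Zannier}. We use
this theorem only to produce two good indices in each of finitely many
progressions. We also borrow two devices from~\cite{Z00,FZ}. One is to pass
from a single good specialisation to a whole progression by reduction modulo
an auxiliary prime. The other is to work with primes $p=cm+1$ where $m$ has
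no small prime factors.

Among counting results, Bary-Soroker and Garzoni~\cite{BSG} prove a Hilbert
irreducibility theorem for random walks on connected linear algebraic groups
whose reductive quotient is semisimple, which excludes tori. Bary-Soroker,
Garzoni and Matei~\cite{BSGM} use the Chebotarev theorem under the
Generalised Riemann Hypothesis to show that, subject to a ramification
condition, $F(a_1^{n_1},\ldots,a_r^{n_r},Y)$ is irreducible for almost all
$(n_1,\ldots,n_r)$. Our setting corresponds to the diagonal
$n_1=\ldots=n_r$, about which such a statement gives no information when
$r\ge2$.

For the special sequences $u(n)=h(g^n)$ with $h\in\Z[X]$ and an integer
$g>1$, the quadratic fields $\Q(\sqrt{u(n)})$ have been studied with the
square sieve by Luca and Shparlinski~\cite{LS} and by Banks and
Shparlinski~\cite{BS}. There the Weil bound does apply, and the exponent
in~\cite{BS} is better than ours.

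\subsection{Notation}

We write $U\ll V$, $V\gg U$ or $U=O(V)$ if $|U|\le CV$ for some constant
$C$. It may depend on the data declared to be fixed, but never on $M$, $N$,
the parameter $P$ introduced below, or the field $E$. The symbol $o(1)$
refers to $P\to\infty$ and has the same uniformity.

The letters $p$ and $\ell$ denote rational primes. The functions $\varphi$,
$\mu$ and $\tau$ are the Euler, M\"obius and divisor functions. We put
$\e(x)=\exp(2\pi ix)$ and $\zeta_m=\e(1/m)$. For a number field $L$ we write
$\Delta_L$ for the absolute value of its discriminant, and $\Nm\fp$ for the
norm of a prime ideal $\fp$. The maximal abelian extension of $\Q$ is
$\Q^{\mathrm{ab}}$.

\section{Background on linear recurrence sequences}

\subsection{Representation by Laurent polynomials}

Let $\vX=(X_1,\ldots,X_r)$ with $r\ge1$. For $m\ge1$ put
$$
\cR_m=\Qb\bigl[T,X_1^{\pm1/m},\ldots,X_r^{\pm1/m}\bigr],
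$$
let $\cK_m$ be its field of fractions, and let $\cK_\infty$ be the union of
all $\cK_m$. Each $\cR_m$ is integrally closed, and $\cK_\infty/\cK_1$ is a
normal extension.

Let $\vg=(\gamma_1,\ldots,\gamma_r)$ have multiplicatively independent
algebraic components, and write $\vg^n=(\gamma_1^n,\ldots,\gamma_r^n)$. For
$F\in\cR_1[Y]$ we put
$$
F_n(Y)=F(n,\vg^n,Y).
$$
If $\Theta\in\cR_1$ is nonzero, then $\Theta(n,\vg^n)$ does not vanish
identically on any arithmetic progression, since no quotient of two of its
characteristic roots is a root of unity.

\begin{lemma}\label{lem:repr}
For $f$ as in~\eqref{eq:f} there are $a\ge1$ and $\vg$ as above such that,
for every $b\in\Z$, we have $f(an+b,Y)=F_n(Y)$ with some monic
$F\in\cR_1[Y]$. If $\nu=0$, then $F$ does not involve $T$. Any
factorisation of $F$ into monic factors over $\cK_\infty$ gives a
factorisation of $f(an+b,Y)$, with the same degrees, whose coefficients are
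linear recurrence sequences.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by all the characteristic roots, and let
$a$ be the order of its torsion subgroup. The $a$th powers in $\Gamma$ form
a free group, and we take $\vg$ to be a basis of it. If this group is
trivial, we take $r=1$ and $\gamma_1=2$. This gives $F$. The coefficients of
a monic factor of $F$ over $\cK_\infty$ are integral over $\cR_1$, and so
lie in some $\cR_m$. It remains to choose $m$th roots of the $\gamma_i$ and
to substitute their $n$th powers for the $X_i^{1/m}$.
\end{proof}

We call a monic polynomial $F\in\cR_1[Y]$ \emph{admissible} if it is
irreducible of degree at least $2$ and has the same Galois group over
$\cK_1$ as over $\cK_\infty$.

\begin{lemma}\label{lem:adm}
If a monic $F\in\cR_1[Y]$ has no root in $\cK_\infty$, then for some
$m\ge1$ the polynomial $F(T,X_1^m,\ldots,X_r^m,Y)$ is a product of
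admissible polynomials.
\end{lemma}

\begin{proof}
The Galois group of $F$ over $\cK_m$ can only decrease when $m$ is replaced
by a multiple. Hence for some $m$ it equals the Galois group over
$\cK_\infty$. The same then holds for each monic irreducible factor of $F$
over $\cK_m$. These factors lie in $\cR_m[Y]$, and none of them is linear.
Now rename $X_i^{1/m}$ as $X_i$.
\end{proof}

\subsection{Specialisations with the full Galois group}

The following is the theorem of Zannier~\cite[Theorem~1]{Z10} for the cyclic
Zariski dense subgroup of $\mathbb G_a\times\mathbb G_m^r$ generated by
$(1,\vg)$.

\begin{lemma}\label{lem:Zannier}
Let $\Phi\in\cR_1[Y]$ be monic and irreducible over $\cK_\infty$, and let
$K'$ be a number field containing the coefficients of $\Phi$ and the
multiplicatively independent numbers $\gamma_1,\ldots,\gamma_r$. Then
$\Phi(n,\vg^n,Y)$ is irreducible over $K'$ for all $n$ in some arithmetic
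progression.
\end{lemma}

\begin{lemma}\label{lem:spec}
Let $F$ be admissible, with Galois group $G$. There is a number field $K_0$,
containing the $\gamma_i$ and the coefficients of $F$, with the following
property. For any number field $K'\supseteq K_0$ and any integers $c\ge1$
and $b$, there is $n\equiv b\pmod c$ such that $F_n$ is separable and has
Galois group $G$, as a permutation group, over every field between $K_0$
and $K'$.
\end{lemma}

\begin{proof}
Take $K_0$ so large that $F$ has Galois group $G$ over $K_0(T,\vX)$. Let
$\Phi$ be the minimal polynomial of a primitive element of the splitting
field which is integral over $K_0[T,\vX^{\pm1}]$. Then $\deg\Phi=\#G$, and
$\Phi$ is irreducible over $\cK_\infty$ because $F$ is admissible.

By the usual specialisation argument, see~\cite[Section~3.3]{SerreT}, there
is a nonzero $\Theta\in\cR_1$ with the following property. If
$\Theta(n,\vg^n)\ne0$, then $F_n$ is separable and its Galois group over
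$K_0$ is a subgroup of $G$. If moreover $\Phi(n,\vg^n,Y)$ is irreducible
over $K'$, then the Galois group of $F_n$ over $K'$ is $G$.

We apply Lemma~\ref{lem:Zannier} to the polynomial
$$
\Phi(b+cT,\gamma_1^bX_1,\ldots,\gamma_r^bX_r,Y),
$$
which is also irreducible over $\cK_\infty$, with $\vg^c$ in place of $\vg$.
This gives a progression of $n\equiv b\pmod c$ on which $\Phi(n,\vg^n,Y)$ is
irreducible over $K'$. It contains some $n$ with $\Theta(n,\vg^n)\ne0$.
\end{proof}

\section{Background on primes and sieves}

\subsection{The Chebotarev theorem}

Fix a smooth function $w\ge0$ with support in $(1,2)$ and integral $1$. The
next result is the only place where~\eqref{eq:QRH} is used. Its proof is
that of Lagarias and Odlyzko~\cite{LO}, with a smooth weight.

\begin{lemma}\label{lem:Cheb}
Fix a number field $K$. For any finite Galois extension $L/K$, any conjugacy
class $C$ of $\Gal(L/K)$ and any $P\ge2$, we have
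$$
\sum_{\fp}w(\Nm\fp/P)\log\Nm\fp
=\frac{\#C}{[L:K]}P+O\bigl(P^{\vartheta}\log(3\Delta_L)\bigr).
$$
Here $\fp$ runs over the prime ideals of $K$ of degree one which are
unramified in $L$ and have Frobenius class $C$.
\end{lemma}

\begin{proof}
Let $\sigma\in C$, and let $\psi$ run over the characters of
$\langle\sigma\rangle$, viewed as primitive Hecke characters of the fixed
field of $\sigma$. By Deuring's reduction, see~\cite[Section~4]{LO}, our sum
equals
$$
\frac{\#C}{[L:K]}\sum_\psi\overline{\psi}(\sigma)
\sum_{\mathfrak a}\Lambda(\mathfrak a)\psi(\mathfrak a)w(\Nm\mathfrak a/P)
+O\bigl(P^{1/2}+\log\Delta_L\bigr),
$$
where $\Lambda$ is the von Mangoldt function on ideals. The error term
accounts for the ramified primes of $K$, its primes of higher degree and its
prime powers.

We apply the explicit formula to the inner sums. The trivial character gives
the main term. Since $\prod_\psi L(s,\psi)=\zeta_L(s)$, the nontrivial zeros
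which occur are exactly those of $\zeta_L$. There are
$O(\log\Delta_L+[L:\Q]\log(|t|+2))$ of them with imaginary part in
$[t,t+1]$, and the Mellin transform of $w$ decays rapidly. So
by~\eqref{eq:QRH} they contribute $O(P^\vartheta(\log\Delta_L+[L:\Q]))$. By
the conductor--discriminant formula, the remaining terms contribute
$O(\log\Delta_L+[L:\Q])$. Finally, $[L:\Q]\ll\log(3\Delta_L)$ by Minkowski's
bound.
\end{proof}

We also need the standard estimate
\begin{equation}\label{eq:disc}
\log\Delta_L\ll[L:\Q]\log(2[L:\Q])\sum_{\ell\mid\Delta_L}\log\ell,
\end{equation}
see~\cite[Section~1]{SerreC}.

\subsection{Shifted primes without small prime factors}

We use the fundamental lemma of the sieve in the following form,
see~\cite[Lemma~6.3]{IK}.

\begin{lemma}\label{lem:FL}
There is an absolute constant $s_0\ge1$ with the following property. Let
$\cQ$ be a set of odd primes less than $z$, and put
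$$
V=\prod_{\ell\in\cQ}\Bigl(1-\frac1{\ell-1}\Bigr).
$$
Consider a finite family of integers with nonnegative weights. Suppose that,
for each $d\le z^{s_0}$ which is a product of distinct primes from $\cQ$,
the multiples of $d$ have total weight $X/\varphi(d)+O(\Xi)$. Then the
integers with no prime factor in $\cQ$ have total weight between
$XV/2-O(z^{s_0}\Xi)$ and $2XV+O(z^{s_0}\Xi)$.
\end{lemma}

Now fix an integer $B\ge1$, an integer $c$ divisible by all primes up to
$8B^2$, and a number field $K$ with
\begin{equation}\label{eq:Kc}
K\cap\Q^{\mathrm{ab}}=\Q(\zeta_c).
\end{equation}
Then $K^*=K(\zeta_{c^2})$ has degree $c$ over $K$, and there is
$\sigma_0\in\Gal(K^*/K)$ with $\sigma_0(\zeta_{c^2})=\zeta_{c^2}^{1+c}$. For
a prime $p\equiv1\pmod c$ we write
$$
m_p=(p-1)/c.
$$
We also fix $\eta$ with $0<\eta<(1-\vartheta)/(2s_0+2)$, and put
\begin{equation}\label{eq:zH}
z=P^\eta\qquad\text{and}\qquad H=P^{1-\vartheta-(2s_0+2)\eta}.
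\end{equation}

\begin{lemma}\label{lem:rough}
Let $L/K$ be a Galois extension with
$$
K^*\subseteq L,\qquad [L:K^*]\le B,\qquad
\sum_{\ell\mid\Delta_L}\log\ell\ll H,
$$
and let $C$ be a conjugacy class of $\Gal(L/K)$ which restricts to
$\sigma_0$. If $P$ is large, then there are $\gg P/(\log P)^2$ prime ideals
$\fp$ of $K$ with Frobenius class $C$ such that $p=\Nm\fp$ is a prime in
$(P,2P]$, $p\equiv1\pmod c$, and $m_p$ has no prime factor less than $z$.
This holds uniformly in $L$ and $C$.
\end{lemma}

\begin{proof}
A prime ideal of degree one with Frobenius $\sigma_0$ in $K^*$ has norm
$p\equiv1+c\pmod{c^2}$. Thus $m_p$ is an integer coprime to $c$. It remains
to ensure that $\ell\nmid p-1$ for the primes $\ell<z$ with $\ell\nmid c$.

Let $K^\dagger$ be the compositum of the fields $K(\zeta_\ell)$ with
$\ell\nmid c$. By~\eqref{eq:Kc}, its Galois group over $K$ is
$\prod_{\ell\nmid c}(\Z/\ell\Z)^*$, and $K^\dagger\cap K^*=K$. Hence
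$J=L\cap K^\dagger$ satisfies
$$
[J:K]=[JK^*:K^*]\le B.
$$
The characters of $\Gal(J/K)$ are Dirichlet characters whose conductors are
squarefree and coprime to $c$. Choose a prime divisor of the conductor of
each nontrivial one, and let $\cT$ be the set of these primes. Then
$\#\cT\le B$, and each $\ell\in\cT$ satisfies $\ell-1\ge8B^2$.

Let $\cQ$ be the set of primes $\ell<z$ with $\ell\nmid c$ and
$\ell\notin\cT$, and define $V$ as in Lemma~\ref{lem:FL}. For a product $d$
of distinct primes from $\cQ$ we have $L\cap K(\zeta_d)=K$, and so
$$
\Gal(L(\zeta_d)/K)=\Gal(L/K)\times(\Z/d\Z)^*.
$$
By~\eqref{eq:disc}, for every $d\le z^{s_0+1}$ the logarithm of the
discriminant of $L(\zeta_d)$, or of $K^*(\zeta_d)$, is
$O(z^{s_0+1}H\log P)$. Put
$$
\Xi=P^\vartheta z^{s_0+1}H\log P,\qquad\text{so that}\qquad
z^{s_0}\Xi=Pz^{-1}\log P.
$$

Attach the weight $w(p/P)\log p$ to the integer $p-1$, for each $\fp$ of
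degree one with Frobenius class $C$. Lemma~\ref{lem:Cheb}, applied to
$L(\zeta_d)$ and the class $C\times\{1\}$, verifies the condition of
Lemma~\ref{lem:FL} with
$$
X=\frac{\#C}{[L:K]}P\ge\frac{P}{Bc}.
$$
Therefore the ideals for which $p-1$ has no prime factor in $\cQ$ have total
weight at least
\begin{equation}\label{eq:lower}
\frac{PV}{2Bc}-O(Pz^{-1}\log P).
\end{equation}

We still have to remove those with $\ell\mid p-1$ for some $\ell\in\cT$,
$\ell<z$. For this upper bound we keep only the conditions that the
Frobenius in $K^*$ is $\sigma_0$ and that $p\equiv1\pmod\ell$.
Lemma~\ref{lem:Cheb} for the fields $K^*(\zeta_{\ell d})$ verifies the
condition of Lemma~\ref{lem:FL} with $X=P/(c(\ell-1))$. Summing over $\ell$,
we remove a weight of at most
$$
B\cdot\frac{2PV}{8B^2c}+O(Pz^{-1}\log P)
=\frac{PV}{4Bc}+O(Pz^{-1}\log P).
$$
Comparing this with~\eqref{eq:lower} and using $V\gg1/\log P$, we see that a
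weight $\gg P/\log P$ remains. Each ideal has weight $O(\log P)$, which
gives the result.
\end{proof}

\subsection{Sieving by short sets of residue classes}

In the next lemma the moduli need not be pairwise coprime. Their large
common divisors are handled by the large sieve and their small common
divisors by a high moment.

\begin{lemma}\label{lem:sieve}
Fix $c\ge2$, $\eta>0$ and $\nu\in\{0,1\}$. Let $1\le H\le P^{1/2}$ and
$N\ge P^{2+2\nu}$. Let $\cP$ be a set of at least $P/(\log P)^3$ primes
$p\in(P,2P]$, with $p\equiv1\pmod c$, for which $m_p=(p-1)/c$ has no prime
factor less than $P^\eta$. For each $p\in\cP$ let $\Omega_p$ be a set of at
least $HP^\nu/(\log P)^3$ residue classes modulo $q_p=p^\nu m_p$, each
congruent modulo $m_p$ to an integer in $[1,H]$.

If a set $\cA$ of integers lies in an interval of length $N$ and avoids all
the sets $\Omega_p$, then
$$
\#\cA\le NH^{-1}P^{o(1)}.
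$$
\end{lemma}

\begin{proof}
We may assume that $\cA\ne\emptyset$. Note that $m_p<P$ for all $p\in\cP$.

For $g\mid q_p$ write $g=p^ih$ with $0\le i\le\nu$ and $h\mid m_p$, and put
$$
\delta_{p,g}(n)=\frac{g}{\#\Omega_p}
\#\{\omega\in\Omega_p:\ \omega\equiv n\bmod g\}.
$$
This function has period $g$ and mean value $1$. A class modulo $g$ contains
at most $p^{\nu-i}(H/h+1)$ elements of $\Omega_p$, so
\begin{equation}\label{eq:dens}
0\le\delta_{p,g}(n)\le2(\log P)^3(1+h/H).
\end{equation}
Let
$$
\psi_{p,g}=\sum_{d\mid g}\mu(g/d)\delta_{p,d}.
$$
This real-valued function is the part of the Fourier expansion of
$\delta_{p,g}$ whose frequencies have exact denominator $g$. Thus
$$
\psi_{p,g}(n)=\sum_{\substack{a\bmod g\\ \gcd(a,g)=1}}\alpha_{p,g}(a)\e(an/g),
$$
and Parseval's identity together with~\eqref{eq:dens} gives
\begin{equation}\label{eq:L2}
\sum_a|\alpha_{p,g}(a)|^2\le2(\log P)^3(1+h/H).
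\end{equation}

We have $\psi_{p,1}=1$, while $\sum_{g\mid q_p}\psi_{p,g}=\delta_{p,q_p}$
vanishes on $\cA$. Hence for each $p\in\cP$ there is a divisor $g_p>1$ of
$q_p$ with
\begin{equation}\label{eq:bias}
-\frac1{\#\cA}\sum_{n\in\cA}\psi_{p,g_p}(n)\ge\frac1{\tau(q_p)}=P^{o(1)}.
\end{equation}

\emph{Case 1: $g_p>H$ for at least half of the primes $p\in\cP$.}
Put
$$
\cE(g)=\sum_{\substack{a\bmod g\\ \gcd(a,g)=1}}
\Bigl|\frac1{\#\cA}\sum_{n\in\cA}\e(an/g)\Bigr|^2,
$$
and let $R(g)$ be the number of $p\in\cP$ with $g_p=g$. Let $g=g_p>H$.
By~\eqref{eq:L2}, \eqref{eq:bias} and the Cauchy inequality,
$$
\cE(g)\ge P^{o(1)}(1+h/H)^{-1}.
$$
If $p\mid g$, then $R(g)=1$ and $1+h/H\le2P/H$. Otherwise $g=h$, so that
$R(g)\le P/g$ and $1+h/H\le2g/H$. In both cases
$$
\cE(g)\ge R(g)HP^{-1+o(1)}.
$$
Summing over $g$ and applying the large sieve
inequality~\cite[Section~7.4]{IK}, we obtain
$$
HP^{o(1)}\le\sum_{g\le2P^{1+\nu}}\cE(g)
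\ll\frac{N+P^{2+2\nu}}{\#\cA}\ll\frac N{\#\cA},
$$
as required.

\emph{Case 2: $g_p\le H$ for at least half of the primes $p\in\cP$.}
Such $g_p$ divide $m_p$, and so are at least $P^\eta$. By a dyadic
subdivision, there is $U$ with $P^\eta\le U\le H$ such that $U/2<g_p\le U$
for $P^{1+o(1)}$ primes $p$. Each value comes from at most $2P/U$ primes.
Hence these $g_p$ form a set $\cG$ with $\#\cG\ge UP^{o(1)}$.

For each $g\in\cG$ choose one prime $p$ with $g_p=g$, and put
$$
\psi_g=-\psi_{p,g}\qquad\text{and}\qquad\Psi=\sum_{g\in\cG}\psi_g.
$$
By~\eqref{eq:dens} we have $|\psi_g|\le P^{o(1)}$. By~\eqref{eq:bias}, the
average of $\Psi$ over $\cA$ is at least $UP^{o(1)}$. Let $j\ge1$ be the
least integer with $U^j\ge H$. Then
$$
j\le1/\eta+1\qquad\text{and}\qquad U^{2j}\le H^4\le P^2\le N.
$$

Let $n_0$ be the midpoint of the interval containing $\cA$, and put
$$
W(x)=\frac{\pi^2}{4}
\left(\frac{\sin(\pi(x-n_0)/N)}{\pi(x-n_0)/N}\right)^2.
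$$
Then $W\ge0$ everywhere, $W\ge1$ on $\cA$, and $\sum_nW(n)\ll N$. By Poisson
summation, $\sum_nW(n)\e(\beta n)=0$ whenever the distance from $\beta$ to
$\Z$ is at least $1/N$. The H\"older inequality gives
\begin{equation}\label{eq:moment}
\#\cA\cdot U^{2j}P^{o(1)}\le\sum_{n\in\Z}W(n)\Psi(n)^{2j}
=\sum_{g_1,\ldots,g_{2j}\in\cG}\ \sum_{n\in\Z}W(n)\prod_{i=1}^{2j}\psi_{g_i}(n).
\end{equation}

Suppose that some prime divides exactly one of $g_1,\ldots,g_{2j}$. Then a
sum of reduced fractions with these denominators is never an integer, and
its denominator is at most $U^{2j}\le N$. So the inner sum
in~\eqref{eq:moment} vanishes. For all other tuples the product
$g_1\cdots g_{2j}$ is squarefull. There are $O(U^j)$ squarefull numbers up
to $U^{2j}$, and each has at most $P^{o(1)}$ such factorisations. The right
side of~\eqref{eq:moment} is thus at most $NU^jP^{o(1)}$, and
$$
\#\cA\le NU^{-j}P^{o(1)}\le NH^{-1}P^{o(1)}.\qedhere
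$$
\end{proof}

\section{Proofs of the main results}

\subsection{Preliminary reductions}

All our results follow from one statement about Laurent polynomials. In it,
$\kappa$ is given by~\eqref{eq:kappa}, where we may take $\nu=0$ if $F$ does
not involve $T$, and $\nu=1$ in any case.

\begin{prop}\label{prop:main}
Let $\gamma_1,\ldots,\gamma_r$ be multiplicatively independent algebraic
numbers, and let $F\in\cR_1[Y]$ be monic with no root in $\cK_\infty$. Fix
$d_0\ge1$ and $\eps>0$. Then, uniformly over integers $M$ and $N\ge1$ and
number fields $E$ of degree at most $d_0$,
$$
\#\{M<n\le M+N:\ F_n\text{ has a root in }E\}\ll N^{\kappa+\eps}.
$$
\end{prop}

If we replace each $X_i$ by $X_i^m$ and each $\gamma_i$ by one of its $m$th
roots, then $F_n$ does not change. So by Lemma~\ref{lem:adm} we may assume
that $F$ is admissible. Let $D\ge2$ be its degree, $G$ its Galois group, and
$K_0$ the field from Lemma~\ref{lem:spec}.

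Put $B=(D!)^2$. Choose $c$ divisible by all primes up to $8B^2$ and such
that $K_0\cap\Q^{\mathrm{ab}}\subseteq\Q(\zeta_c)$. The fields $K_0$ and
$\Q^{\mathrm{ab}}$ are linearly disjoint over their intersection, so
$K=K_0(\zeta_c)$ satisfies~\eqref{eq:Kc}. Let $K^*$ and $\sigma_0$ be as in
Lemma~\ref{lem:rough}.

Let $\cS$ be the finite set of prime ideals of $K$ which divide
$c\Delta_K$, or at which some coefficient of $F$ is not integral, or at
which some $\gamma_i$ is not a unit.

It is enough to count the indices in each of the $c$ residue classes
$b\bmod c$. We fix $b$ and separate the polynomial and exponential
variables by writing
$$
f_{t,x}(Y)=F(b+ct,\vg^{b+cx},Y),\qquad\text{so that}\qquad
F_{b+cn}=f_{n,n}.
$$
If $\fp\notin\cS$ has prime norm $p$, then $p\equiv1\pmod c$ and
$\gamma_i^{cm_p}\equiv1\pmod\fp$. Therefore
\begin{equation}\label{eq:period}
f_{t,x}\bmod\fp\quad\text{depends only on $t\bmod p^\nu$ and $x\bmod m_p$.}
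\end{equation}

We may assume that $N$ is large. We put
$$
P=N^{1/(2+2\nu)}
$$
and define $z$ and $H$ by~\eqref{eq:zH}, with a small fixed $\eta>0$. Note
that $H\le P^{1/2}$, since $\vartheta\ge1/2$.

\subsection{Construction of the excluded classes}

By Lemma~\ref{lem:spec}, there is $n_1=b+ck_1$ such that $F_{n_1}$ is
separable and has Galois group $G$ over both $K$ and $K^*$. Let $L_1$ be its
splitting field over $K$. By the same lemma, there is $n_2=b+ck_2$ such that
$F_{n_2}$ is separable and has Galois group $G$ over both $K$ and $K^*L_1$.
If $L_2$ is its splitting field over $K$, then
$$
\Gal(K^*L_1L_2/K)=\Gal(K^*/K)\times G\times G.
$$

Since $G$ is transitive of degree at least $2$, Jordan's theorem gives an
element $\sigma\in G$ without fixed points. By the Chebotarev theorem, there
is a prime ideal $\fq\notin\cS$ of $K$, not dividing the discriminants of
$F_{n_1}$ and $F_{n_2}$, whose Frobenius class contains
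$(\sigma_0,1,\sigma)$. Modulo $\fq$, the polynomial $F_{n_1}$ splits into
distinct linear factors, while $F_{n_2}$ is separable and has no root. All
these choices are independent of $M$, $N$ and $E$.

Put $Q=\Nm\fq\,(\Nm\fq-1)$, and for $i=1,2$ let
$$
\cX_i=\{(t,x)\in\Z^2:\ 1\le t\le P,\ 1\le x\le H,\ t\equiv x\equiv k_i\bmod Q\}.
$$
Then $PH\ll\#\cX_i\le PH$, and $f_{\va}\equiv F_{n_i}\pmod\fq$ for all
$\va\in\cX_i$.

We call a prime ideal $\fp\notin\cS$ of $K$ \emph{suitable} if $p=\Nm\fp$ is
a prime in $(P,2P]$ and $m_p$ has no prime factor less than $z$. For such
$\fp$ we define
\begin{align*}
\Omega_\fp^+&=\{\va\in\cX_1:\ f_{\va}\bmod\fp
\text{ has $D$ distinct roots in }\mathbb F_p\},\\
\Omega_\fp^-&=\{\va\in\cX_2:\ f_{\va}\bmod\fp
\text{ has no root in }\mathbb F_p\}.
\end{align*}

\begin{lemma}\label{lem:classes}
There are $\gg P/(\log P)^2$ suitable prime ideals $\fp$, with distinct
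norms, for which
$$
\min\{\#\Omega_\fp^+,\#\Omega_\fp^-\}\gg PH/(\log P)^2.
$$
\end{lemma}

\begin{proof}
Fix $\va_1\in\cX_1$ and $\va_2\in\cX_2$, and let $L$ be the splitting field
of $f_{\va_1}f_{\va_2}$ over $K^*$. Then $L/K$ is Galois and
$[L:K^*]\le B$. Each $f_{\va_i}$ is separable modulo $\fq$, so $\fq$ is
unramified in $L$. Let $C$ be its Frobenius class in $\Gal(L/K)$. The
elements of $C$ restrict to $\sigma_0$, fix every root of $f_{\va_1}$, and
fix no root of $f_{\va_2}$.

The discriminants of $f_{\va_1}$ and $f_{\va_2}$ are nonzero, integral
outside $\cS$, and of logarithmic height $O(H+\log P)=O(H)$. Consider the
rational primes $\ell$ lying below an ideal of $\cS$ or below a prime ideal
dividing one of these discriminants. The sum of $\log\ell$ over them is
$O(H)$, and they include all primes ramified in $L$.

Thus Lemma~\ref{lem:rough} applies. After discarding the $O(H)$ ideals above
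these primes $\ell$, we are left with $\gg P/(\log P)^2$ suitable ideals
$\fp$ with Frobenius class $C$. For each of them,
$\va_1\in\Omega_\fp^+$ and $\va_2\in\Omega_\fp^-$. Summing over $\va_1$ and
$\va_2$, we obtain
$$
\sum_{\fp\text{ suitable}}\#\Omega_\fp^+\,\#\Omega_\fp^-
\gg\frac{P}{(\log P)^2}(PH)^2.
$$

This sum has $O(P)$ terms, each at most $(PH)^2$. Hence
$\gg P/(\log P)^2$ of its terms are $\gg(PH)^2/(\log P)^2$. In such a term
both factors are $\gg PH/(\log P)^2$, since neither exceeds $PH$. Finally,
at most $[K:\Q]$ of these ideals share the same norm.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

If $y\in E$, then $K(y)$ lies between $K$ and $KE$. As $[KE:K]\le d_0$,
there are at most $2^{d_0}$ such intermediate fields. Fix one of them, say
$E'$. Let $\cA$ be the set of integers $n$ with $M<b+cn\le M+N$ for which
$f_{n,n}$ has a root $y$ with $K(y)=E'$. It suffices to estimate $\#\cA$.

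Let $\fp$ be one of the ideals of Lemma~\ref{lem:classes}, let $p=\Nm\fp$,
and let $K_\fp$ be the completion of $K$ at $\fp$. We say that an integer
$n$ \emph{matches} a pair $(t,x)$ if
$$
n\equiv t\pmod{p^\nu}\qquad\text{and}\qquad n\equiv x\pmod{m_p}.
$$
In this case $f_{n,n}\equiv f_{t,x}\pmod\fp$, by~\eqref{eq:period}.

Suppose first that $E'$ has a $K$-embedding into $K_\fp$. For $n\in\cA$ the
monic $\fp$-integral polynomial $f_{n,n}$ then has a root in $K_\fp$, and
hence a root modulo $\fp$. So $n$ matches no pair in $\Omega_\fp^-$.

Suppose next that there is no such embedding. If $n\in\cA$ matched a pair in
$\Omega_\fp^+$, then $f_{n,n}$ would split completely over $K_\fp$ by
Hensel's lemma. This would embed $E'=K(y)$ into $K_\fp$. So no $n\in\cA$
matches a pair in $\Omega_\fp^+$.

In either case, let $\Omega_p$ be the set of residue classes modulo
$p^\nu m_p$ which match the forbidden pairs. Recall that $1\le t\le P<p$ and
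$1\le x\le H<m_p$. Hence each class matches at most $P^{1-\nu}$ of these
pairs, and
$$
\#\Omega_p\gg HP^\nu/(\log P)^2.
$$
All conditions of Lemma~\ref{lem:sieve} now hold, and we conclude that
$$
\#\cA\le NH^{-1}P^{o(1)}
=NP^{-(1-\vartheta)+(2s_0+2)\eta+o(1)}
\le N^{\kappa+(s_0+1)\eta+o(1)}.
$$
This bound is uniform in $M$ and $E'$. Taking $\eta$ small enough in terms
of $\eps$ completes the proof.

\subsection{Proof of Theorem~\ref{thm:root}}

Split the indices into residue classes modulo the integer $a$ of
Lemma~\ref{lem:repr}. Since $f$ has no recurrent root, the polynomial $F$
attached to each class has no root in $\cK_\infty$.
Proposition~\ref{prop:main} gives the result.

\subsection{Proof of Theorem~\ref{thm:HIT}}

By Lemma~\ref{lem:repr}, it is enough to treat $F_n$, where $F\in\cR_1[Y]$
is monic and irreducible over $\cK_\infty$. Let $y_1,\ldots,y_D$ be the
roots of $F$.

For each nonempty proper subset $I$ of $\{1,\ldots,D\}$, some coefficient
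$\omega_I$ of $\prod_{i\in I}(Y-y_i)$ lies outside $\cK_\infty$. Let
$F^{(I)}$ be the minimal polynomial of $\omega_I$ over $\cK_1$. It is monic,
belongs to $\cR_1[Y]$, and does not involve $T$ if $F$ does not. Since
$\cK_\infty/\cK_1$ is normal, $F^{(I)}$ has no root in $\cK_\infty$.

For each $n$, evaluation at $(n,\vg^n)$ extends to a homomorphism from the
integral extension $\cR_1[y_1,\ldots,y_D]$ to $\Qb$. A proper monic factor
of $F_n$ over $E$ is the image of $\prod_{i\in I}(Y-y_i)$ for some $I$. The
image of $\omega_I$ is then a root of $F^{(I)}_n$ in $E$. It remains to
apply Proposition~\ref{prop:main} to each $F^{(I)}$.

\subsection{Proof of Theorem~\ref{thm:power}}

Apply Lemma~\ref{lem:repr} to $f(n,Y)=Y^k-u(n)$ and consider one class
$b\bmod a$. If the corresponding $F$ has no root in $\cK_\infty$, then
Proposition~\ref{prop:main} applies.

Otherwise $u(an+b)=v(n)^k$ for a linear recurrence sequence $v$. Let
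$\widetilde E$ be a finite Galois extension of $E$ containing $\zeta_k$ and
the coefficients and characteristic roots of $v$. Then $u(an+b)$ is a $k$th
power in $E$ if and only if, for some $i\in\{1,\ldots,k\}$,
$$
\sigma\bigl(\zeta_k^iv(n)\bigr)-\zeta_k^iv(n)=0
\qquad\text{for all }\sigma\in\Gal(\widetilde E/E).
$$
Each left side is a linear recurrence sequence. By the
Skolem--Mahler--Lech theorem, these $n$ form a finite union of residue
classes together with a finite set. This proves the result.

\begin{example}\label{ex:quartic}
The polynomial $X^4+X+1$ has Galois group $S_4$ and is not cyclotomic. The
multiplicative relations among its roots $\lambda_1,\ldots,\lambda_4$ span a
proper $S_4$-invariant subspace of $\Q^4$ containing $(1,1,1,1)$. So they
are generated by $\lambda_1\lambda_2\lambda_3\lambda_4=1$.

A nonzero integer solution of~\eqref{eq:example} is therefore the value at
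$(\lambda_1^n,\lambda_2^n,\lambda_3^n)$ of
$$
c_1X_1+c_2X_2+c_3X_3+c_4(X_1X_2X_3)^{-1},\qquad c_1c_2c_3c_4\ne0.
$$
This Laurent polynomial is squarefree and is not a unit. It remains so in
every $\cR_m$, since $\cR_m$ is unramified over $\cR_1$. Hence it is not a
$k$th power in $\cK_\infty$ for any $k\ge2$, and
Proposition~\ref{prop:main} applies with $\nu=0$.
\end{example}

\section{Comments}

Our argument is entirely local. For simple sequences it uses only prime
ideals of norm at most $2N^{1/2}$, however large $M$ is, and this is the
source of the uniformity in $M$ and $E$.

The exponent $\kappa$ is determined by the length $H$ of the segment that we
can control in each period. A term of index $x$ gives a field whose
discriminant has logarithm $O(x)$, so Lemma~\ref{lem:Cheb} reaches only
$x\le P^{1-\vartheta}$. To approach the exponent $1/2$ familiar from the
large sieve, one would have to exclude a much larger part of the period. For
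squares this means finding many quadratic nonresidues among the values of a
general linear recurrence sequence modulo $p$. The finiteness conjecture
appears to need a different method altogether.

Finally, we treat only the cyclic group generated by $\vg$. For a group of
rank $\rho\ge2$, the short segments cover a proportion of about
$(H/P)^\rho$ of the residue classes, and the sum of these proportions over
$p\le 2P$ is no longer large. It would be interesting to obtain a power
saving for all finitely generated Zariski dense subgroups of a torus.

\end{document}
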